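\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\title{Stability spaces with discrete phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
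\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\oT}{\overline{\mathcal{T}}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{abstract}
We prove that a component of the stability space of an arbitrary triangulated category is of finite-type if and only if each of its stability conditions has a discrete set of phases. This answers a question of Qiu and Woolf. Such a component is the entire stability space, and is contractible. For central charges constrained to a finite-dimensional subspace contractibility fails. We show instead that a component in which each stability condition has finitely many stable objects is aspherical whenever its chambers are simplicial. Deligne's theorem on simplicial arrangements and the contractibility theorem of Qiu and Woolf then have a common proof.

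\vskip .3cm
{\parindent =0pt \it Key words:} Stability conditions, torsion classes, simplicial arrangements, aspherical spaces
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Discrete phases}
Let $\cC$ be a triangulated category and $\Stab(\cC)$ its space of locally-finite stability conditions \cite{Br}. Qiu and Woolf \cite{QW} call a component of $\Stab(\cC)$ \emph{finite-type} if it arises from a class of hearts, closed under tilting, each of which is a length category with finitely many simple objects and finitely many torsion classes. They prove that these components are contractible. This is their route to the faithfulness of the braid group action on the Calabi--Yau-$N$ category of a Dynkin quiver.

The definition asks for control of every torsion class in every iterated tilt. The phases of semistable objects are much coarser data. We say a stability condition has \emph{discrete phases} if they have no accumulation point in $\R$, that is, if there are finitely many modulo $\Z$. This holds throughout a finite-type component, and the converse is left open in \cite[\S1.1]{QW}. We prove it.

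\begin{theoremalpha}[Theorems~\ref{main} and~\ref{connected}]\label{A}
The following are equivalent for a component $X$ of $\Stab(\cC)$.
\begin{enumerate}
\item $X$ is of finite-type.
\item Every $\sigma\in X$ has discrete phases.
\item Every $\sigma\in X$ has finitely many stable objects, up to isomorphism and shift.
\item Every point of $X$ has a neighbourhood with a dense subset on which the number of phases modulo $\Z$ is bounded.
\end{enumerate}
When they hold $X=\Stab(\cC)$, this space is contractible, and every bounded t-structure on $\cC$ comes from a stability condition.
\end{theoremalpha}

We do not assume that $\cC$ is linear over a field, that its Grothendieck group $K\cC$ has finite rank, or that any support property holds. The last two are consequences of (2). The first step of the proof shows that the multiplicity of a stable object of isolated phase is always an admissible direction in which to deform the central charge. The second is an induction on dimension, which passes from finitely many stable objects for each charge to finitely many for all charges on a heart at once.

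The closest earlier results concern finite-dimensional algebras. Such an algebra has finitely many torsion classes precisely when its $g$-vector fan is complete, see \cite{DIJ,As}. A fan for more general abelian categories is studied in \cite{BPPW}, and other finiteness criteria for length categories are given in \cite{Se}. In the silting-discrete setting the stability space is known to be connected and contractible by \cite{AMY,PSZ}, and our proof of connectedness follows the same tilting argument. The new content of Theorem~\ref{A} is that each of (2)--(4) implies (1).

\subsection{Simplicial chambers}
One often requires central charges to factor through a fixed homomorphism from $K\cC$ to a finite-dimensional real vector space $V$. Write $\Stab_V(\cC)$ for the resulting space. Condition (3) still makes sense for its components, but no longer implies contractibility. Already for semisimple $\cC$ one obtains a covering space of the complement of any complexified real hyperplane arrangement (Example~\ref{deligne}).

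Each heart occurring in a component determines a \emph{chamber} in $V^*$, consisting of the linear forms positive on its non-zero objects. For an arrangement these are the usual chambers. For a finite-type component they are simplicial cones, since the simple objects form a basis of $K\cC$.

\begin{theoremalpha}[Theorems~\ref{model} and~\ref{aspherical}]\label{B}
Let $X$ be a component of $\Stab_V(\cC)$ in which every stability condition has finitely many stable objects, up to isomorphism and shift. Then $X$ is homotopy equivalent to the simplicial complex of chains
\[
\cD_0\subsetneq\cdots\subsetneq\cD_k\subseteq\cD_0[-1]
\]
of t-structures occurring in $X$. If all its chambers are simplicial then $X$ is aspherical.
\end{theoremalpha}

For semisimple $\cC$ this is Deligne's theorem \cite{De}. For $V=K\cC\otimes\R$ the proof shows in addition that the universal cover is trivial, and so recovers the main theorem of \cite{QW}. The combinatorial step, Proposition~\ref{garside}, is a form of the normal form argument of \cite{De}, as developed in Garside theory by \cite{CMW,Be}. We include a short proof.

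\subsection{What is not proved}
Both theorems stay within the finite setting, and say nothing about the topology of other components. We also fall short of the strongest statement one might hope for. For the derived category of a finite-dimensional algebra this would be that it suffices, in Theorem~\ref{A}, to have discrete phases at the \emph{rational} stability conditions, with no bound as in (4). That problem is closely tied to Demonet's lattice point conjecture and to the second brick-Brauer--Thrall conjecture, see \cite{As2,MP}. We do not resolve these. Our induction uses the compactness of a real sphere, and needs the irrational charges.

\section{Preliminaries}
All categories are essentially small, and objects are counted up to isomorphism. Angle brackets denote extension-closure.

\subsection{Posets}
We write $BP$ for the order complex of a poset $P$, and $P_{\le p}$ for the elements below $p$. We use three standard results.
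\begin{itemize}
\item[(P1)] If $f\colon X\to P$ is a map from a topological space, and each $f^{-1}(P_{\le p})$ is open and contractible, then $X$ is weakly homotopy equivalent to $BP$ \cite[Theorems 2 and 6]{Mc}.
\item[(P2)] If $f\colon Q\to P$ is a map of posets, and each $Bf^{-1}(P_{\le p})$ is contractible, then $BQ\simeq BP$ \cite[Theorem A]{Qu}.
\item[(P3)] A finite poset with least and greatest elements is a lattice if any two elements covering a common element have a join \cite[Lemma 2.1]{BEZ}.
\end{itemize}

\subsection{t-structures and tilting}
All t-structures are bounded. We write $\cD\subseteq\cE$ when $\cD^{\le0}\subseteq\cE^{\le0}$, so that $\cD\subseteq\cD[-1]$. A t-structure is \emph{algebraic} if its heart is a length category with finitely many simple objects.

Let $\cD$ have heart $\cA$. A torsion pair $(\cT,\cF)$ in $\cA$ determines the \emph{left tilt} $L_\cT\cD$, with aisle $\langle\cD^{\le0},\cT[-1]\rangle$ and heart $\langle\cF,\cT[-1]\rangle$. This identifies the poset of torsion classes in $\cA$ with the poset of t-structures between $\cD$ and $\cD[-1]$, see \cite{HRS} and \cite[\S2.3]{QW}. In a length category the torsion classes are the subcategories closed under quotients and extensions.

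\subsection{Stability conditions}\label{stab}
A stability condition $\sigma=(Z,\cP)$ has two associated t-structures
\[
\cD_\sigma\subseteq\cD_\sigma^+\subseteq\cD_\sigma[-1],
\]
with aisles $\cP(0,\infty)$ and $\cP[0,\infty)$. The \emph{heart} of $\sigma$ is the heart $\cP(0,1]$ of $\cD_\sigma$. By local-finiteness each $\cP(\varphi)$ is a length category, and its simple objects are the stable objects of phase $\varphi$. The extreme phases $\varphi^\pm_\sigma(c)$ of a non-zero object vary continuously with $\sigma$, uniformly in $c$. \emph{Rotating} $\sigma$, that is, translating all phases, does not change its component.

For a homomorphism $W\colon K\cC\to\C$ let $\|W\|_\sigma$ be the supremum of $|W(c)|/|Z(c)|$ over the semistable objects $c$. By \cite[Theorem 1.2 and \S6]{Br} the space of $W$ with $\|W\|_\sigma<\infty$ depends only on the component of $\sigma$, and the central charge is a local homeomorphism from that component to this normed space.

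If $\cD$ is algebraic then a stability condition with $\cD_\sigma=\cD$ amounts to a choice of charge in $\{re^{i\pi\varphi}: r>0,\ 0<\varphi\le1\}$ for each simple object. This bijection is a homeomorphism, see \cite[\S3]{QW}.

Now fix a finite-dimensional normed real vector space $V$ and a homomorphism $v\colon K\cC\to V$ whose image spans $V$. We evaluate linear forms on objects via $v$. Let $\Stab_V(\cC)\subseteq\Stab(\cC)$ consist of those $\sigma$ with $Z\in\Hom_\R(V,\C)$ which have the \emph{support property}: $\|v(c)\|/|Z(c)|$ is bounded on semistable objects. By the above, the central charge is a local homeomorphism $\Stab_V(\cC)\to\Hom_\R(V,\C)$. The support property is automatic when $\cD_\sigma$ is algebraic, since the charges of the finitely many simple objects lie in an open half-plane.

\subsection{Slopes}\label{slopes}
Let $\cA$ be a length category and $\theta\colon K\cA\to\R$ a homomorphism. Following King \cite{Ki}, an object $a$ is \emph{$\theta$-semistable} if $\theta(a)=0$ and $\theta\le0$ on its subobjects. It is \emph{$\theta$-stable} if moreover $a\neq0$ and $\theta<0$ on its non-zero proper subobjects. The $\theta$-semistable objects form an exact abelian subcategory $\cW_\theta$. There are two torsion classes
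\begin{align*}
\cT_\theta&=\{a:\theta>0\text{ on all non-zero quotients of }a\},\\
\oT_\theta&=\{a:\theta\ge0\text{ on all quotients of }a\}=\langle\cT_\theta,\cW_\theta\rangle .
\end{align*}
A torsion pair $(\cT,\cF)$ has $\cT=\cT_\theta$ precisely when $\theta>0$ on the non-zero objects of $\cT$ and $\theta\le0$ on $\cF$. It has $\cT=\oT_\theta$ precisely when $\theta\ge0$ on $\cT$ and $\theta<0$ on the non-zero objects of $\cF$.

If $\ell\colon K\cA\to\R$ is positive on non-zero objects then every object has a Harder--Narasimhan filtration for the \emph{slope} $\theta/\ell$. The factor of slope $t$ is $(\theta-t\ell)$-semistable.

\section{Finitely many stable objects}

\subsection{Isolated phases}
We say a stability condition is \emph{finite} if it has finitely many stable objects up to shift.

\begin{lemma}\label{finite algebraic}
If $\sigma$ is finite then $\cD_\sigma$ is algebraic, and $\cD^+_\sigma=\cD_\tau$ for a rotation $\tau$ of $\sigma$.
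\end{lemma}
\begin{proof}
The heart is $\cP[\delta,1]$ for some $\delta>0$. The additive function $\im(e^{-i\pi\delta/2}Z)$ is positive on each of the finitely many stable objects in the heart. It therefore has a positive lower bound on all non-zero objects of the heart, which must be a length category. Its simple objects are stable, so are finite in number. Finally $\cP[0,\infty)=\cP(-\epsilon,\infty)$ for small $\epsilon>0$.
\end{proof}

A single stability condition with discrete phases need not be finite. For instance, one can give phase $1$ to every object of a length heart with infinitely many simple objects. The next result shows that this cannot persist under deformation.

\begin{proposition}\label{isolated}
Suppose every stability condition in an open subset $U\subseteq\Stab(\cC)$ has discrete phases. Then every $\sigma\in U$ is finite.
\end{proposition}
\begin{proof}
If not, some $\sigma=(Z,\cP)\in U$ has pairwise non-isomorphic stable objects $s_1,s_2,\ldots$ of the same phase. Rotating $U$, we may assume this phase is $1$. Choose $0<\delta<1/2$ so that $1$ is the only phase in $(1-\delta,1+\delta)$. The heart is then $\cA=\cP[\delta,1]$. The $s_j$ are simple in $\cA$, because $\cP(1)$ is the Serre subcategory on which $\im Z$ vanishes. The additive function $h=\im(e^{-i\pi\delta/2}Z)$ is non-negative on $\cA$, and $h(s_j)=\kappa|Z(s_j)|$ where $\kappa=\sin(\pi\delta/2)$.

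We do not know that $\cA$ is a length category, but we can still count composition factors. For $a\in\cA$ let $[a:s_j]$ be the supremum, over all finite filtrations of $a$, of the number of factors isomorphic to $s_j$. This is at most $h(a)/h(s_j)$. By the Schreier refinement theorem any two finite filtrations have equivalent refinements, and a simple factor survives any refinement. It follows that $[-:s_j]$ is additive on short exact sequences. It also follows that a single filtration realises any finite number of the $[a:s_j]$ at once, so that
\[
\sum_j\,[a:s_j]\,h(s_j)\le h(a).
\]
Therefore the series
\[
W(a)=\sum_j\frac{i}{j}\,[a:s_j]\,Z(s_j)
\]
converges absolutely and defines a homomorphism from $K\cA=K\cC$ to $\C$, with $|W(a)|\le h(a)/\kappa\le|Z(a)|/\kappa$ for $a\in\cA$. Every semistable object has a shift in $\cA$, so $\|W\|_\sigma\le1/\kappa$.

For small $t>0$ there is thus a $\tau\in U$ with charge $Z+tW$ such that $|\varphi^\pm_\tau-\varphi^\pm_\sigma|<\delta/2$ on all non-zero objects. The $\tau$-semistable factors of $s_j$ lie in $\cP(1-\delta,1+\delta)=\cP(1)$. As $s_j$ is simple in $\cP(1)$ it is $\tau$-semistable. Its charge is $(1+it/j)Z(s_j)$, so its phase is $1+\pi^{-1}\arctan(t/j)$. These phases are distinct and accumulate at $1$, a contradiction.
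\end{proof}

\subsection{Varying the charge}
\begin{proposition}\label{walls}
Let $\cA$ be a length category and $v\colon K\cA\to V$ a homomorphism to a finite-dimensional normed real vector space. Let $\ell\in V^*$ satisfy $0<\|v(a)\|\le\ell(a)$ for all $a\ne0$. Suppose that for each $\theta\in V^*$ only finitely many objects are $(\theta-t\ell)$-stable for some $t\in\R$. Then only finitely many objects are $\theta$-stable for some $\theta\in V^*$.
\end{proposition}
\begin{proof}
We use induction on $\dim V$. If $V=0$ then $\cA=0$. By hypothesis there are finitely many $0$-stable objects. The unit sphere of $V^*$ is compact, so it suffices to show that each $\theta\neq0$ has a neighbourhood contributing only finitely many stable objects.

Fix $\theta\ne0$. There are finitely many slopes $\theta/\ell$ of semistable objects, so we can choose $\delta>0$ such that none of them lies in $(-\delta,0)\cup(0,\delta)$. We claim that for $\eta\in V^*$ with $\|\eta\|<\delta$
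\begin{equation}\label{local}
a\text{ is $(\theta+\eta)$-stable in }\cA\iff a\text{ is an $\eta$-stable object of }\cW_\theta .
\end{equation}
Note that $|\eta|<\delta\ell$ on non-zero objects. Suppose $a$ is $(\theta+\eta)$-stable. Its first Harder--Narasimhan factor is a subobject, so has slope less than $\delta$, and hence at most $0$. Dually its last factor has slope at least $0$. Thus $a\in\cW_\theta$, and it is $\eta$-stable there because $\theta$ vanishes on $\cW_\theta$.

Conversely let $a$ be $\eta$-stable in $\cW_\theta$, and let $0\ne b\subsetneq a$ in $\cA$. The Harder--Narasimhan factors of $b$ have slopes at most $0$. So there is a subobject $b_0\in\cW_\theta$ of $b$, possibly zero, with $\theta(b/b_0)\le-\delta\ell(b/b_0)$. Then $\theta+\eta$ is negative on whichever of $b_0$ and $b/b_0$ are non-zero, and so on $b$. This proves \eqref{local}.

The length category $\cW_\theta$ has its classes in the proper subspace $\ker\theta$. We check that it satisfies the hypothesis. Extend a given linear form on $\ker\theta$ to $\eta\in V^*$, and choose $\epsilon>0$ with $\epsilon\|\eta\|(1+\|\ell\|)<\delta$. If $a$ is $(\eta-t\ell)$-stable in $\cW_\theta$ then $|t|\le\|\eta\|$. By \eqref{local} it is then $(\theta+\epsilon\eta-\epsilon t\ell)$-stable in $\cA$. The hypothesis for $\theta+\epsilon\eta$ leaves finitely many possibilities for $a$.

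By induction only finitely many objects of $\cW_\theta$ are stable there for some $\eta$. By \eqref{local} the open ball of radius $\delta$ about $\theta$ is the required neighbourhood.
\end{proof}

\subsection{Finite components}\label{finite components}
\begin{definition}
A component $X$ of $\Stab_V(\cC)$ is \emph{finite} if each $\sigma\in X$ is finite. We write $\cH=\{\cD_\sigma:\sigma\in X\}$, ordered by inclusion. The \emph{chamber} of $\cD\in\cH$ is
\[
C(\cD)=\{\theta\in V^*:\theta(s)>0\text{ for each simple object $s$ in the heart of }\cD\}.
\]
\end{definition}

Fix a finite component $X$. The poset $\cH$ is closed under shifts. By Lemma~\ref{finite algebraic} it consists of algebraic t-structures and contains $\cD_\sigma^+$ for each $\sigma\in X$. The proof of that lemma shows that each chamber is non-empty. For $\cD\in\cH$ the stability conditions in $\Stab_V(\cC)$ with t-structure $\cD$ are parametrised by a convex set of charges, so they all lie in $X$. From now on intervals $[\cD,\cE]$ are taken in $\cH$.

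\begin{lemma}\label{interval}
For $\cD\in\cH$ the interval $[\cD,\cD[-1]]$ is finite. It consists of the tilts $L_{\cT_\theta}\cD$ for $\theta\in V^*$, and contains each $L_{\oT_\theta}\cD$.
\end{lemma}
\begin{proof}
Let $\cA$ be the heart of $\cD$. Choose $\ell\in C(\cD)$, scaled so that $\ell\ge\|v\|$ on the simple objects and hence on $\cA$. Let $\sigma_\theta\in X$ have heart $\cA$ and charge $-\theta+i\ell$. In terms of its slicing the aisles of $L_{\cT_\theta}\cD$ and $L_{\oT_\theta}\cD$ are $\cP(-1/2,\infty)$ and $\cP[-1/2,\infty)$. Rotating, we see that both tilts lie in $\cH$. Conversely, if $\cE=L_\cT\cD\in\cH$ then $\cT=\cT_\theta$ for any $\theta\in-C(\cE)$, by \S\ref{slopes}.

The $\sigma_\theta$-stable objects of $\cA$ are those which are $(\theta-t\ell)$-stable for some $t$. By Proposition~\ref{walls} they lie in a finite set independent of $\theta$. Each $\cT_\theta$ is the extension-closure of a subset of this set.
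\end{proof}

For $\cD\in\cH$ let $C(\cD)^\vee\subseteq V$ be the cone spanned by the classes of the simple objects. It is the pointed polyhedral cone dual to the chamber. For a face $\Phi$ let $L_\Phi\cD$ be the left tilt at the extension-closure of the simple objects with class in $\Phi$.

\begin{lemma}\label{faces}
Let $\cD\in\cH$. Then $L_\Phi\cD\in\cH$ for each face $\Phi$. If $\cE\in[\cD,\cD[-1]]$ and $\theta\in-C(\cE)$ then $L_\Phi\cD\subseteq\cE$ if and only if $\theta>0$ on $\Phi-\{0\}$. If $\cE\ne\cD$ this holds for some extreme ray $\Phi$.
\end{lemma}
\begin{proof}
Choose $\eta\in V^*$ which is non-positive on $C(\cD)^\vee$ and vanishes exactly on the face $\Phi$. Then $L_\Phi\cD=L_{\oT_\eta}\cD$, which is in $\cH$. Next, $\cE=L_{\cT_\theta}\cD$, and a simple object $s$ lies in $\cT_\theta$ if and only if $\theta(s)>0$. This gives the second statement, since $\Phi$ is spanned by the classes of simple objects which it contains. Finally, if $\cT_\theta\ne0$ then $\theta$ is positive somewhere on $C(\cD)^\vee$, and so on an extreme ray.
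\end{proof}

\section{The topology of finite components}

\subsection{A simplicial model}
Let $P$ be a poset with an automorphism $\psi$ such that $x\le\psi x$ for all $x$. Define $Y(P)$ to be the simplicial complex whose simplices are the chains $x_0<\cdots<x_k$ with $x_k\le\psi x_0$. Our example is the poset $\cH$ of a finite component $X$, with $\psi=[-1]$.

For $\cD\subseteq\cE\subseteq\cD[-1]$ in $\cH$ set
\[
U(\cD,\cE)=\{\sigma\in X:\cD\subseteq\cD_\sigma\text{ and }\cD_\sigma^+\subseteq\cE\}.
\]

\begin{lemma}\label{charts}
The subset $U(\cD,\cE)$ is open and contractible.
\end{lemma}
\begin{proof}
It is cut out by the conditions $\varphi^-_\sigma(s)>0$ for the simple objects of the heart of $\cD$, and $\varphi_\sigma^+(s)<1$ for those of the heart of $\cE$. There are finitely many of these, so it is open.

Let $\cA$ be the heart of $\cD$, and let $(\cT,\cF)$ be the torsion pair with $\cE=L_\cT\cD$. Write charges as $Z=-\rho-i\theta$ with $\theta,\rho\in V^*$. We claim that the central charge maps $U(\cD,\cE)$ bijectively onto the set $\Omega$ of pairs $(\theta,\rho)$ such that
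\begin{enumerate}
\item[(a)] $\theta<0$ on the non-zero objects of $\cF$;
\item[(b)] $\rho>0$ on the non-zero objects of $\cW_\theta$.
\end{enumerate}
Note that (a) is equivalent to $\oT_\theta\subseteq\cT$.

Suppose $\sigma\in U(\cD,\cE)$. Then $\cP(1)\subseteq\cA\subseteq\cP(0,2)$. The t-structures $\cD_\sigma$ and $\cD_\sigma^+$ are the left tilts of $\cD$ at the torsion pairs
\[
\big(\cA\cap\cP(1,2),\ \cA\cap\cP(0,1]\big)\quad\text{and}\quad\big(\cA\cap\cP[1,2),\ \cA\cap\cP(0,1)\big).
\]
By \S\ref{slopes} their torsion classes are $\cT_\theta$ and $\oT_\theta$, and hence $\cP(1)=\cW_\theta$. This gives (a) and (b). It also shows that the charge determines the heart of $\sigma$, and so determines $\sigma$.

Conversely let $(\theta,\rho)\in\Omega$. On the heart of $L_{\cT_\theta}\cD\in\cH$ we have $\theta\le0$, with equality exactly on $\cW_\theta$. By (b) there is a $\sigma\in X$ with this heart and with charge $-\rho-i\theta$. It has $\cP(1)=\cW_\theta$, so $\cD_\sigma^+=L_{\oT_\theta}\cD$. By (a) it lies in $U(\cD,\cE)$. This proves the claim.

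The central charge is a local homeomorphism, so $U(\cD,\cE)\cong\Omega$. Choose $\ell\in C(\cD)$. Moving $\rho$ linearly to $\ell$ preserves (b), and retracts $\Omega$ onto the set of $\theta$ satisfying (a). That set is convex and contains $-\ell$.
\end{proof}

\begin{theorem}\label{model}
A finite component $X$ is homotopy equivalent to $Y(\cH)$.
\end{theorem}
\begin{proof}
Let $J$ be the poset of intervals $[\cD,\cE]$ with $\cD\subseteq\cE\subseteq\cD[-1]$, ordered by inclusion. Under $\sigma\mapsto[\cD_\sigma,\cD^+_\sigma]$ the preimage of $J_{\le[\cD,\cE]}$ is $U(\cD,\cE)$. So $X$ is weakly equivalent to $BJ$ by Lemma~\ref{charts} and (P1). As $X$ is a metrisable manifold, $X\simeq BJ$.

Sending a chain to the interval between its ends maps the poset of simplices of $Y(\cH)$ to $J$. The preimage of $J_{\le[\cD,\cE]}$ is the poset of simplices of the cone $B[\cD,\cE]$. Hence $Y(\cH)\simeq BJ$ by (P2).
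\end{proof}

\subsection{Asphericity}
\begin{proposition}[{cf.\ \cite{De,CMW,Be}}]\label{garside}
Suppose that each interval $[x,\psi x]$ in $P$ is a finite lattice. Then each component of $Y(P)$ is aspherical. If moreover joins in these lattices are suprema in $P$, then each component is contractible.
\end{proposition}
\begin{proof}
Write $x\to y$ when $x\le y\le\psi x$. A \emph{path with $k$ steps} is a sequence $x_0\to\cdots\to x_k$. Consider paths up to the equivalence generated by deleting a repeated term, and by deleting an interior term $x_i$ when $x_{i-1}\to x_{i+1}$. If a class $q$ ends at $y$, and $y\to z$, write $q\cdot z$ for the class obtained by appending $z$.

\emph{Step 1: last steps.} Given a path set $a_0=x_0$ and
\[
a_i=a_{i-1}\vee\psi^{-1}x_i\quad\text{in the lattice }\Lambda_{i-1}=[\psi^{-1}x_{i-1},x_{i-1}].
\]
This makes sense inductively, as $\psi^{-1}x_i\le a_i\le x_{i-1}$ implies $a_i\in\Lambda_i$. We have
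\begin{equation}\label{ineq}
a_{i-1}\le a_i\le x_{i-1}\le\psi a_{i-1},
\end{equation}
so the $a_i$ form a path. Moreover $a_1=a_0$.

If $x_i=x_{i-1}$ then $a_i=a_{i-1}$. If $x_{i-1}\to x_{i+1}$ then $a_i$ and $\psi^{-1}x_{i+1}$ both lie in $[\psi^{-1}x_i,x_{i-1}]$, which is an interval in both $\Lambda_i$ and $\Lambda_{i-1}$. Hence $a_{i+1}=a_{i-1}\vee\psi^{-1}x_{i+1}$ in $\Lambda_{i-1}$. In either case deleting $x_i$ simply deletes $a_i$. So the class $\omega(p)$ of $(a_0,\ldots,a_k)$, and its endpoint $a(p)=a_k$, depend only on the class $p$ of $(x_0,\ldots,x_k)$. If $p$ has a representative with $k\ge1$ steps then $\omega(p)$ has one with $k-1$.

By \eqref{ineq} and induction on $k$ there are equivalences
\[
(x_0,\ldots,x_{k-1})\sim(a_0,\ldots,a_k,x_{k-1}),\qquad (x_0,\ldots,x_k)\sim(a_0,\ldots,a_k,x_k).
\]
Therefore, if $p$ ends at $z$, and $q$ ends at $y$ with $y\to z$,
\begin{equation}\label{factor}
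p=q\cdot z\iff y\in[a(p),z]\ \text{ and }\ q=\omega(p)\cdot y .
\end{equation}

\emph{Step 2: a contractible complex.} Fix $x\in P$. Let $Y_x$ be the simplicial complex whose vertices are the classes of paths starting at $x$. Its simplices are the sets $\{q,q\cdot y_1,\ldots,q\cdot y_m\}$, where $y_0<\cdots<y_m$ is a simplex of $Y(P)$ and $q$ ends at $y_0$. Taking endpoints maps $Y_x$ to $Y(P)$.

Let $Y_x^k$ be the full subcomplex on the classes having a representative with at most $k$ steps. It is finite. By \eqref{factor}, if it contains $q\cdot z$ then it contains $q$. Remove its vertices one at a time, always choosing a vertex $p$ whose endpoint $z$ is maximal among those remaining. By \eqref{factor} the link of $p$ at that stage is the order complex of $[a(p),z]-\{z\}$. If $z\ne x$ then $a(p)<z$, as one sees from a representative without repeated terms. The link is then a cone, so removing $p$ does not change the homotopy type. The only class ending at $x$ is the constant one. Hence each $Y^k_x$ is contractible, and so is $Y_x$.

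\emph{Step 3: the cover.} Prefixing $\psi^{-1}x$ defines a map $Y_x\to Y_{\psi^{-1}x}$, say $p\mapsto p'$. Directly from the definition, $\omega(p')$ is the translate $\psi^{-1}p$. So the map is injective, and $a(p')=\psi^{-1}z$ when $p$ ends at $z$. The union $\widetilde Y$ of the $Y_{\psi^{-m}x}$ for $m\ge0$ is contractible.

Let $y\to z$. By \eqref{factor} the map $q\mapsto q\cdot z$, from the vertices of $\widetilde Y$ over $y$ to those over $z$, is injective. It is surjective because $a(p')=\psi^{-1}z\le y$. So each simplex of $Y(P)$ lifts uniquely through any given lift of one of its vertices. Thus $\widetilde Y$ is a covering space of the component of $x$, which is therefore aspherical.

Finally, suppose the joins are suprema in $P$. If $p$ runs from $x_0$ to $z$ then $a(p)$ is the supremum of $x_0$ and $\psi^{-1}z$, so depends only on the endpoints. Since $p=\omega(p)\cdot z$, induction on the number of steps shows that any two paths with the same endpoints are equivalent. The cover then has one sheet.
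\end{proof}

\begin{theorem}\label{aspherical}
A finite component all of whose chambers are simplicial is aspherical.
\end{theorem}
\begin{proof}
By Theorem~\ref{model}, Proposition~\ref{garside} and Lemma~\ref{interval} it suffices to show that each $I=[\cD,\cD[-1]]$ is a lattice. Let $\cE\in I$. The elements of $I$ above $\cE$ lie in $[\cE,\cE[-1]]$. By Lemma~\ref{faces} any two covers of $\cE$ in $I$ have the form $L_R\cE$ and $L_{R'}\cE$, for extreme rays $R$ and $R'$ of $C(\cE)^\vee$. This cone is simplicial, so $R$ and $R'$ span a face $\Phi$.

A linear form is positive on $\Phi-\{0\}$ if and only if it is positive on both rays. By Lemma~\ref{faces} again, an element of $[\cE,\cE[-1]]$ contains $L_\Phi\cE$ if and only if it contains both covers. Applying this to $\cD[-1]$ shows that $L_\Phi\cE\in I$, and it is then their join. So $I$ is a lattice by (P3).
\end{proof}

\section{Finite-type components}

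\subsection{The main theorem}
We recall the definition from \cite[\S4.1]{QW}. Suppose that every t-structure obtained from a given one by finitely many left and right tilts is algebraic, with finitely many torsion classes in its heart. Then the stability conditions with these t-structures form a component of $\Stab(\cC)$ \cite[Lemma 4.3]{QW}, which is said to be of \emph{finite-type}.

\begin{theorem}\label{main}
Conditions {\rm(1)--(4)} of Theorem~\ref{A} are equivalent.
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(4). Let $\sigma\in X$. For $\tau$ near $\sigma$ the finitely many simple objects in the heart of $\sigma$ lie in $\cP_\tau(0,2)$. Hence $\cD_\sigma\subseteq\cD_\tau\subseteq\cD_\sigma[-1]$. This leaves finitely many possibilities for the heart of $\tau$, each with finitely many torsion classes. Distinct phases $\varphi\in(0,1]$ of $\tau$ give distinct torsion classes $\cP_\tau[\varphi,1]$, so their number is bounded near $\sigma$.

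(4)$\Rightarrow$(2). If $\sigma$ has semistable objects of $m$ distinct phases modulo $\Z$ then, by continuity of $\varphi^+$, every nearby stability condition has at least $m$ phases modulo $\Z$. So (4) bounds $m$.

(2)$\Rightarrow$(3). This is Proposition~\ref{isolated}.

(3)$\Rightarrow$(1). By Lemma~\ref{finite algebraic} each $\cD_\sigma$ is algebraic, so $K\cC$ is free of finite rank. Thus $X$ is a finite component of $\Stab_V(\cC)$ for $V=K\cC\otimes\R$. The simple objects in the heart of any $\cE\in\cH$ form a basis of $V$. By Lemma~\ref{faces} we have $L_{\langle s\rangle}\cE\in\cH$ for each such simple object $s$.

Let $\cD\in\cH$, and let $\cD'$ be any left tilt of $\cD$. By Lemma~\ref{interval} there is a maximal $\cE\in\cH$ with $\cD\subseteq\cE\subseteq\cD'$. Since $\cD'\subseteq\cD[-1]\subseteq\cE[-1]$, we have $\cD'=L_\cT\cE$ for some torsion class $\cT$. If $\cT\neq0$ then it contains a simple object $s$, and $L_{\langle s\rangle}\cE\subseteq\cD'$ contradicts maximality. Hence $\cD'=\cE\in\cH$.

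So $\cH$ is closed under left tilts, and also under right tilts, as these are shifts of left tilts. By Lemma~\ref{interval} each of its hearts has finitely many torsion classes. Therefore $X$ is of finite-type.
\end{proof}

\begin{theorem}\label{connected}
Suppose $X$ satisfies these conditions. Then $\cH$ contains every bounded t-structure on $\cC$, and $\Stab(\cC)=X$ is contractible.
\end{theorem}
\begin{proof}
Let $\cE$ be a bounded t-structure and $\cD\in\cH$. The finitely many simple objects in the heart $\cA$ of $\cD$ have $\cE$-cohomology in a bounded range of degrees. After shifting $\cE$ we may therefore assume that $\cD\subseteq\cE\subseteq\cD[-m]$ for some $m\ge0$. We show $\cE\in\cH$ by induction on $m$, the case $m=0$ being clear.

The subcategory $\cT=\{a\in\cA:a[-1]\in\cE^{\le0}\}$ is closed under extensions. It is closed under quotients because $\cA\subseteq\cE^{\le0}$. So it is a torsion class, and $\cD'=L_\cT\cD\in\cH$ satisfies $\cD'\subseteq\cE$. Let $e\in\cE^{\le0}$ and put $c=e[m-1]\in\cE^{\le0}\cap\cD^{\le1}$. Truncation with respect to $\cD$ gives a triangle
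\[
c'\to c\to a[-1]\to c'[1]
\]
with $c'\in\cD^{\le0}$ and $a\in\cA$. The first two terms lie in $\cE^{\le0}$, so $a\in\cT$. Hence $c$ lies in the aisle of $\cD'$. Thus $\cE\subseteq\cD'[1-m]$, which completes the induction. It follows that $\Stab(\cC)=X$.

Contractibility now follows from \cite{QW}, but we can also read it off. The interval $[\cD,\cD[-1]]$ is the lattice of all torsion classes in $\cA$, and the join of two of these is their extension-closure. The aisle of the corresponding tilt is the extension-closure of the two aisles, so this tilt is their supremum in $\cH$. Apply Theorem~\ref{model} and the last part of Proposition~\ref{garside}.
\end{proof}

\subsection{Examples}
Theorem~\ref{A} can be applied without knowing a single heart.

\begin{corollary}\label{classes}
Suppose that for each $\sigma$ in some component of $\Stab(\cC)$ the stable objects have finitely many classes in $K\cC$. Then $\Stab(\cC)$ is contractible and consists of one finite-type component.
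\end{corollary}
\begin{proof}
The class of a stable object determines its phase modulo $2\Z$.
\end{proof}

\begin{example}
Let $\cC$ be an Ext-finite Calabi--Yau-$2$ category over an algebraically-closed field. Suppose $K\cC$ is free of finite rank with positive definite Euler form $\chi$. A stable object $s$ has only scalar endomorphisms and no negative self-extensions, so $\chi(s,s)=2-\dim\Hom(s,s[1])\le2$. By Corollary~\ref{classes} the space $\Stab(\cC)$ is empty or contractible. This includes the Calabi--Yau-$2$ categories of Dynkin quivers, treated in \cite{QW,AMY}.
\end{example}

\begin{example}\label{deligne}
Let $\alpha_1,\ldots,\alpha_m$ be non-zero vectors spanning $V$. They define a hyperplane arrangement in $V^*$, with complexified complement
\[
M=\{Z\in\Hom_\R(V,\C):Z(\alpha_j)\ne0\text{ for all }j\}.
\]
Let $\cC$ be the bounded derived category of a product of $m$ fields, and let $v$ send the $j$th simple module to $\alpha_j$. A point of $\Stab_V(\cC)$ is a charge $Z\in M$ together with a choice of argument for each $Z(\alpha_j)$. The stable objects are the shifts of the simple modules. So each component is finite and is a covering space of $M$, and its chambers are those of the arrangement. Theorem~\ref{aspherical} therefore says that $M$ is aspherical when the arrangement is simplicial, which is the theorem of \cite{De}.

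The covering group is abelian, so the components are not simply-connected when $\pi_1M$ is non-abelian. This happens for three lines in a plane. Hence asphericity cannot be improved to contractibility in Theorem~\ref{B}. Nor can the hypothesis on chambers simply be dropped, since $M$ is not aspherical for four planes in general position in $\R^3$ \cite{Ha}.
\end{example}

\end{document}
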